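\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{quest}{Question}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\co}{\mathcal{O}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cont}{\operatorname{cont}}
\newcommand{\gen}{\operatorname{gen}}

\title[Lattices representing all multiples of an integer]{Lattices of small rank representing all multiples of an integer in real quadratic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Suppose that a quadratic lattice of rank $r$ over a real quadratic field of discriminant $\Delta$ represents all totally positive multiples of $m$. We prove unconditionally that $\Delta\ll m^{e+\eps}$, where $e=\frac{18}5,4,\frac{14}3,8,12$ for $r=3,4,5,6,7$. The previous exponents were $4,4,6,10,16$, even under GRH. We also show that the exponents for $r=5,6,7$ cannot be smaller than $2,4,6$.
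\end{abstract}

\maketitle

\section{Introduction}

A positive definite quadratic form over $\Z$ needs four variables to be universal, because every ternary form meets a local obstruction. Over a totally real field of even degree this obstruction may disappear, and Maa{\ss} \cite{Ma} found that three squares suffice over $\Q(\sqrt5)$. Kitaoka conjectured that only finitely many totally real fields have a universal ternary form. This was recently proved by Kala--Kominers--Oller--Yatsyna \cite{KKOY}.

For real quadratic fields, finiteness persists in higher ranks. After the classification of classical universal ternaries by Chan--Kim--Raghavan \cite{CKR}, Kim--Kim--Park \cite{KKP} proved that only finitely many of these fields admit a universal lattice of rank at most $7$. Rank $8$ occurs infinitely often by B.~M.~Kim \cite{Ki}. Kala--Kr\'asensk\'y--Park--Yatsyna--\.Zmija \cite{K+} then reduced the ternary case to $13$ candidate fields. The main theorem behind their list, \cite[Theorem 1.2]{K+}, bounds the discriminant whenever a lattice of rank at most $7$ represents all totally positive multiples of an integer $m$. It has since been applied to regular lattices \cite{KP}, and it is the subject of this paper.

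Let $\Delta_r(m)$ be the largest discriminant of a real quadratic field $F$ admitting a classical totally positive definite $\co_F$-lattice of rank at most $r$ that represents all of $m\co_F^+$ (or $0$ if there is no such field). Non-classical lattices are covered by doubling the form and $m$. Our main result is the following, where $\tau$ is the divisor function.

\begin{thm}\label{main}
For all $m\geq1$ and $\eps>0$,
\begin{gather*}
\Delta_3(m)\ll_\eps m^{18/5+\eps},\qquad \Delta_4(m)\ll m^4\tau(m)^4,\qquad \Delta_5(m)\ll_\eps m^{14/3+\eps},\\
\Delta_6(m)\ll_\eps m^{8+\eps},\qquad \Delta_7(m)\ll_\eps m^{12+\eps}.
\end{gather*}
\end{thm}

In the other direction, we construct fields of large discriminant.

\begin{thm}\label{lower}
\begin{enumerate}
\item If $m\geq5$ is odd and $m(m-4)$ is squarefree, then $\Delta_5(m)\geq m(m-4)$.
\item If $m\geq3$ is odd and $m^4-4$ is squarefree, then $\Delta_6(m)\geq m^4-4$.
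\item For each $\eps>0$, the integers $m$ with $\Delta_7(m)\geq m^{6-\eps}$ have density $1$.
\end{enumerate}
\end{thm}

The hypotheses in (1) and (2) hold for a positive proportion of $m$. Part (1) concerns sums of squares, for which see Ra\v ska \cite{Ra}; we include it for comparison. Ignoring factors $m^\eps$, the exponents of $m$ are as follows.

\begin{center}
\begin{tabular}{|c|c|c|c|c|}
\hline
rank & \cite{K+}, unconditional & \cite{K+}, under GRH & Theorem \ref{main} & lower bound\\
\hline
$3$ & $4.61$ & $4$ & $18/5$ & \\
$4$ & $4.61$ & $4$ & $4$ & \\
$5$ & $6.61$ & $6$ & $14/3$ & $2$\\
$6$ & $12.22$ & $10$ & $8$ & $4$\\
$7$ & $19.22$ & $16$ & $12$ & $6$\\
\hline
\end{tabular}
\end{center}

In \cite{K+}, GRH serves only to bound the least quadratic non-residue. The zero-free half-plane announced in \cite{OA} would do this as well, so the GRH column should be taken as the benchmark. We do not use \cite{OA}. We improve the benchmark by a power of $m$ in every rank except $4$, where we only recover its exponent by an elementary argument. In ranks $6$ and $7$ the optimal exponent is now known up to a factor of $2$, but we have not determined it in any rank. Our bounds are asymptotic, and do not change the numerical results of \cite{K+} for $m=1,2$.

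The main new input is a theorem over $\Z$. Let $T_j(m)$ be the least $T$ such that no positive definite integral $\Z$-lattice of rank at most $j$ represents all of $m,2m,\dots,Tm$.

\begin{thm}\label{rational}
We have $T_2(m)\ll\tau(m)^2$ and $T_3(m)\ll_\eps m^{2+\eps}$.
\end{thm}

The local argument of \cite{K+} gives $T_3(m)\ll m^{3+\eps}$ under GRH, by bounding an anisotropic prime by the determinant. We instead count the short solutions of $f(v)\equiv0\pmod m$. We cover them by few planes, and we control the planes containing many solutions by a second count in the dual lattice. The covering is a version of that of B\'ar\'any--Harcos--Pach--Tardos \cite{BHPT}, and restricting a ternary congruence to planes is also the approach of Heath-Brown \cite{HB}. Our test elements in $\co_F$, and the splitting of their Gram matrices, come from \cite{KKP,K+}.

\section{Preliminaries}

We write $X\lesssim X'$ if $X\ll_\eps m^\eps X'$ for every $\eps>0$. Thus $\tau(n)\lesssim1$ for $n\leq m^{O(1)}$. The least quadratic non-residue modulo an odd prime $q$ is $\gamma_q$. We need only the consequence $\gamma_q\ll q^{1/4}$ of Burgess's bound \cite{Bu}.

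\subsection{Lattices over quadratic fields}
Throughout, $F$ is a real quadratic field of discriminant $\Delta$ with conjugation $\alpha\mapsto\alpha'$, and $\delta=\sqrt\Delta$. We write $\co_F=\Z[\omega]$ with $\omega-\omega'=\delta$. An $\co_F$-lattice $L$, not necessarily free, has a bilinear form $\B$ and quadratic form $Q(v)=\B(v,v)$. It is \emph{classical} if $\B(L,L)\subset\co_F$. We refer to \cite{OM} for the general theory.

\subsection{Lattices over $\Z$}
A \emph{$\Z$-lattice} $\Lambda$ is a free $\Z$-module of finite rank with a $\Z$-valued symmetric bilinear form $f$, possibly indefinite. We put $f(v)=f(v,v)$. The \emph{content} $\cont\Lambda$ is the gcd of the entries of a Gram matrix. \emph{Lines} and \emph{planes} are primitive sublattices of rank $1$ and $2$.

Let $h$ be a positive definite real quadratic form on $\Z^n$, $n\leq3$, with successive minima $\mu_1\leq\dots\leq\mu_n$ (as values of $h$). In a reduced basis, $h\asymp\sum\mu_ix_i^2$. Hence $\det h\asymp\prod\mu_i$, and the minima of the dual form are $\asymp1/\mu_i$. The number of lines containing a nonzero vector with $h\leq X$ is
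\begin{equation}\label{lines}
\ll1+\frac X{\sqrt{\det h}}\quad(n=2),\qquad \ll1+\frac X{\sqrt{\mu_1\mu_2}}+\frac{X^{3/2}}{\sqrt{\det h}}\quad(n=3).
\end{equation}
We often use that vectors representing $mb$, for distinct squarefree $b$, lie on distinct lines.

For a ternary $\Z$-lattice $\Lambda$ with Gram matrix $G$ and determinant $d\neq0$, let $\Lambda^*$ be the dual module with the form $f^*$ given by the adjugate $G^*$. Then $\det\Lambda^*=d^2$. For primitive $\theta\in\Lambda^*$ and $v\in\Lambda$, the planes $\theta^\perp\subset\Lambda$ and $v^\perp\subset\Lambda^*$ have determinants $f^*(\theta)$ and $df(v)$.

\begin{lem}\label{content}
The content of any plane of $\Lambda$ or of $\Lambda^*$ divides $d$.
\end{lem}
\begin{proof}
Choose a basis whose first two vectors span the plane, and let $c$ be the content. For $\Lambda$, every term of $\det G$ involves an entry of the upper left $2\times2$ block. For $\Lambda^*$, the upper left block of $G^*G=dI$ shows that $dI_2-cX$ has rank at most $1$ for some integer matrix $X$. If a prime divided $c$ to a higher power than $d$, this matrix would be invertible.
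\end{proof}

\section{A more precise version of Theorem \ref{main}}

We abbreviate $T_j=T_j(m)$.

\begin{thm}\label{precise}
Let $L$ be a classical totally positive definite $\co_F$-lattice of rank $r$ representing all of $m\co_F^+$.
\begin{enumerate}
\item If $r\leq3$, then $\delta\lesssim m^{9/5}$.
\item If $r\leq4$, then $\delta\ll m^2T_2$.
\item If $r\leq5$, then $\delta\lesssim m^{7/3}$.
\item If $r\leq6$, then $\delta\ll m^2T_2T_3+m^3T_2^2$.
\item If $r\leq7$, then $\delta\ll m^2T_3^2+m^4T_2^3T_3$.
\end{enumerate}
\end{thm}

\begin{proof}[Proof of Theorem \ref{main}]
Insert the bounds of Theorem \ref{rational} into Theorem \ref{precise} and square.
\end{proof}

Theorem \ref{rational} is proved in Sections \ref{sec:tech} and \ref{sec:Z}, Theorem \ref{precise} in Sections \ref{sec:ranks} and \ref{sec:three}, and Theorem \ref{lower} in Section \ref{sec:lower}.

\section{Technical estimates for quadratic congruences}\label{sec:tech}

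\begin{lem}\label{binary}
Let $P$ be a $\Z$-lattice of rank $2$ and $n\geq1$. The set $\{v\in P: n\mid f(v)\}$ is a union of at most $3\tau(n)$ sublattices $\Pi$ of finite index with $n\mid\cont\Pi$. The index $\iota$ of each of them satisfies $n\mid\iota^2\cont P$ and $n^2\mid\det\Pi=\iota^2\det P$.
\end{lem}
\begin{proof}
Let $p^k\,\|\,n$. If $f$ is anisotropic over $\Q_p$, the condition $p^k\mid f(v)$ defines a lattice \cite[91:1]{OM}. Otherwise $f=\ell_1\ell_2$ with linear forms $\ell_i$ over $\Z_p$, and the condition defines the union of the $k+1$ lattices $\{p^i\mid\ell_1,\ p^{k-i}\mid\ell_2\}$. So our set is a union of at most $\tau(n)$ lattices on which $n\mid f(v)$, and hence $n\mid2f(v,w)$. Each of them is the union of its three sublattices of index $2$, whose contents are divisible by $n$. The last assertions follow from $\iota P\subset\Pi$ and $n\mid\cont\Pi$.
\end{proof}

\begin{lem}\label{cover}
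Let $h$ be a positive definite real quadratic form on $\Z^3$ such that $K=\{v\in\Z^3:h(v)\leq1\}$ spans $\R^3$. Put $V=(\det h)^{-1/2}$, and $a(P)=\det(h|_P)^{-1/2}$ for a plane $P$. Then $K$ is covered by $O(V^{1/2})$ planes that satisfy $a(P)\gg V^{1/2}$ and $\sum_Pa(P)\ll V$.
\end{lem}
\begin{proof}
In a reduced basis, $h\asymp\sum(x_i/X_i)^2$ with $X_1\geq X_2\geq X_3\geq1$, and $V\asymp X_1X_2X_3$. The plane with primitive normal $k$ has $a(P)\asymp V/\|k\|$, where $\|k\|=\max|k_i|X_i$.

If $X_1\leq X_2X_3$, put $Z=(X_1X_2X_3)^{1/2}$ and allow all $k\in\Z^3$. Otherwise put $Z=X_2X_3$ and allow only $k$ with $k_1=0$. In both cases $Z\ll V^{1/2}$, and for $C\geq1$ there are at least $C^2Z$ allowed vectors with $0\leq k_i\leq CZ/X_i$. For $v\in K$, the product $k\cdot v$ takes $O(CZ)$ values on them. So if $C$ is a large constant, then $k\cdot v=0$ for some allowed primitive $k$ with $\|k\|\leq CZ$. We take all these planes.

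The number of allowed primitive $k$ with $\|k\|\leq t$ is $\ll1+t^2/(X_2X_3)+t^3/V$, and the last term is absent in the second case. At $t=CZ$ this is $O(Z)$. Dyadic summation gives $\sum1/\|k\|\ll1/X_3+Z/(X_2X_3)+Z^2/V\ll1$.
\end{proof}

\begin{cor}\label{count}
In Lemma \ref{cover}, let $\Z^3$ also carry an integral form $f$ with $\gcd(n,\cont P)\leq c$ for all planes $P$. Then the vectors $v\in K$ with $n\mid f(v)$ lie on
\[
O\bigl(\tau(n)(V^{1/2}+V\sqrt{c/n})\bigr)
\]
lines.
\end{cor}
\begin{proof}
Apply Lemma \ref{binary} to each covering plane $P$. Each $\Pi$ has index $\iota\geq\sqrt{n/c}$, and contributes $O(1+a(P)/\iota)$ lines by \eqref{lines}.
\end{proof}

\section{Binary and ternary lattices over $\Z$}\label{sec:Z}

Let $P$ be a positive definite binary $\Z$-lattice, and let $-d_0$ be the discriminant of $\Q(\sqrt{-\det P})$. The character of this field is odd, so $d_0-1$ has an inert prime factor $\ell$. As $f$ is a multiple of the norm form,
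\begin{equation}\label{inert}
\text{all nonzero values of $f$ on $P$ have $\ell$-adic valuations of the same parity.}
\end{equation}

\begin{prop}\label{T2}
$T_2\ll\tau(m)^2$.
\end{prop}
\begin{proof}
A unary lattice cannot represent both $m$ and $2m$. If a binary lattice $P$ represents $m,\dots,Tm$, then $T<\ell<d_0$ by \eqref{inert}. Each $\Pi$ in Lemma \ref{binary}, with $n=m$, has $\det\Pi\geq m^2d_0/4$. Counting the squarefree $b\leq T$ by \eqref{lines} gives $T\ll\tau(m)(1+T/\sqrt{d_0})$. Thus $T\ll\tau(m)$ or $d_0\ll\tau(m)^2$.
\end{proof}

A positive definite ternary $\Z$-lattice representing $m,\dots,T_2m$ contains three independent vectors of norm at most $mT_2$. By Hadamard's inequality, its determinant satisfies
\begin{equation}\label{had}
d\leq(mT_2)^3\lesssim m^3.
\end{equation}
The next proposition saves a factor of $m$ for the prime divisors of $d$.

\begin{prop}\label{key}
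Fix $\eta>0$ and let $m$ be large. If a positive definite ternary $\Z$-lattice $\Lambda$ represents $mb$ for all $b\leq m$, then every prime $q\mid d=\det\Lambda$ satisfies $q\leq m^{2+8\eta}$.
\end{prop}
\begin{proof}
Put $R=m^\eta$ and suppose that $q>m^2R^8$; in particular $q\nmid m$. Let
\[
B=R^8m^3/d,\qquad H=m^2R^4 .
\]
Then $R^7\leq B<m$ by \eqref{had}, and $H/q<R^{-4}$. For $b\leq B$ choose $v_b\in\Lambda$ with $f(v_b)=mb$. These vectors span a space of dimension $3$ by Proposition \ref{T2}. Apply Lemma \ref{cover} to $h=f/(mB)$, for which $V^{1/2}=BR^{-2}$. The $v_b$ are covered by a family $\mathcal P$ of $O(BR^{-2})$ planes, each with $\det P\ll H$.

\smallskip\emph{Step 1: a single plane.}
For $P\in\mathcal P$ put $c(P)=\gcd(m,\cont P)$. By Lemma \ref{content}, $c(P)\leq d/q$. Let $e(P)$ be the largest divisor $e$ of $m$ such that $e^2$ divides both $\det P$ and $mc(P)$, and put
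\[
D(P)=\det P/e(P)^2 .
\]
If $\iota$ is the index of one of the lattices $\Pi\subset P$ in Lemma \ref{binary}, with $n=m$, then $m\mid\iota^2c(P)$ and $m^2\mid\iota^2\det P$. So $e=m/\gcd(m,\iota)$ has the above divisibility properties, and $\iota\geq m/e(P)$. Thus $\det\Pi\geq m^2D(P)$, and \eqref{lines} gives
\begin{equation}\label{oneplane}
\#\{b\leq B\text{ squarefree}:v_b\in P\}\lesssim1+B/\sqrt{D(P)}.
\end{equation}

\emph{Step 2: two planes.}
Let $P_1\neq P_2$ have primitive normals $\theta_1,\theta_2\in\Lambda^*$, and let $v$ generate $P_1\cap P_2$. The $\theta_i$ are independent vectors of $v^\perp$, and $c(P_1)\mid f(v)$. Therefore
\[
\det P_1\det P_2=f^*(\theta_1)f^*(\theta_2)\geq df(v)\geq q\,c(P_2)\,c(P_1).
\]
Since $\det P_i\leq mc(P_i)D(P_i)$, we obtain
\begin{equation}\label{repel}
D(P_1)D(P_2)\geq q/m^2>R^8 .
\end{equation}

\emph{Step 3: counting in the dual lattice.}
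For $e\mid m$ and $D\geq1$, let $N$ be the number of $P\in\mathcal P$ with $e(P)=e$ and $D\leq D(P)<2D$. We claim that
\begin{equation}\label{dual}
N\lesssim1+\sqrt D\,R^{-2}.
\end{equation}
We may assume $N>0$, so that $e^2D\ll H$ and $e^2\leq md/q$. The normals of these planes lie on distinct lines and satisfy $e^2\mid f^*(\theta)\leq2e^2D$.

Suppose first that the normals lie in one plane $v^\perp$ of $\Lambda^*$. Its determinant $df(v)$ is divisible by $q$, and $q\nmid e$. Hence the sublattices in Lemma \ref{binary}, with $n=e^2$, have determinant at least $e^4q$. By \eqref{lines},
\[
N\lesssim1+D/\sqrt q\ll1+\sqrt D\sqrt{H/q}.
\]

Otherwise, apply Corollary \ref{count} to $\Lambda^*$ with $h=f^*/(2e^2D)$ and $n=e^2$. By Lemma \ref{content} we can take $c=d/q$. The volume is $V^*\asymp e^3D^{3/2}/d$, and
\[
\frac{V^*}{D}\asymp\frac{e^2}d\,e\sqrt D\ll\frac{m\sqrt H}q\leq\frac Hq,\qquad
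\frac{V^*\sqrt{d/q}}{e\sqrt D}\asymp\frac{e^2D}{\sqrt{dq}}\ll\frac Hq .
\]
Thus $N\lesssim\sqrt D(\sqrt{H/q}+H/q)$, which proves \eqref{dual}.

\smallskip\emph{Step 4: conclusion.}
Sum \eqref{oneplane} over $\mathcal P$, using \eqref{dual} for each $e\mid m$ and each dyadic $D\ll H$. For any $D_0\geq1$, the planes with $D(P)>D_0$ contain $v_b$ for
\begin{equation}\label{total}
\lesssim B\bigl(R^{-2}+D_0^{-1/2}\bigr)
\end{equation}
squarefree values $b\leq B$. If all planes have $D(P)>R$, this gives $B\lesssim BR^{-1/2}$, which is false.

So $D(P_0)\leq R$ for some $P_0$, and all other planes have $D(P)>R^7$ by \eqref{repel}. For $P_0$, \eqref{inert} holds with a prime $\ell<4R$. Hence $P_0$ misses $v_b$ either for all squarefree $b$ divisible by $\ell$, or for all squarefree $b$ prime to $\ell$. Each of these sets has $\gg B/R$ elements up to $B$. Now \eqref{total} gives $B/R\lesssim BR^{-2}$, a contradiction.
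\end{proof}

\begin{proof}[Proof of Theorem \ref{rational}]
It remains to bound $T_3$. Let a positive definite ternary $\Lambda$ of determinant $d$ represent $m,\dots,Tm$, where $T\geq\max(m,T_2)$. By Hilbert reciprocity, $\Lambda$ is anisotropic at some prime $q$, and then it misses a square class of $\Q_q$. If $q=2$, this gives $T<14$. So let $q$ be odd. Then $q\mid d$, and $T<q\gamma_q$, because $m,\gamma_qm,qm,q\gamma_qm$ meet all four square classes. Proposition \ref{key} (or \eqref{had}, for bounded $m$) gives $q\lesssim m^2$. So we are done if $T<qT_2$.

Suppose that $T\geq qT_2$. By anisotropy, $\{v\in\Lambda:q\mid f(v)\}$ is a lattice. With the form $f/q$ it is an integral ternary lattice representing $m,\dots,T_2m$. Its determinant $d'$ is divisible by $q$, as it is again anisotropic at $q$. Moreover $q^3d'/d$ is a square, so the $q$-adic valuations of $d$ and $d'$ have opposite parity. Thus $q^2$ divides $d$ or $d'$, and \eqref{had} gives $q\lesssim m^{3/2}$. Hence $T<q\gamma_q\ll q^{5/4}\lesssim m^{15/8}$.
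\end{proof}

\section{Ranks 4, 5, 6, and 7}\label{sec:ranks}

Let $L$ be as in Theorem \ref{precise}, with $r\leq7$. The formula
\[
\beta(v,w)=\bigl(\B(v,w)-\B(v,w)'\bigr)/\delta
\]
defines a $\Z$-valued form on $L$. On the $2r$-dimensional $\Q$-space $FL$ it has signature $(r,r)$. For $b\geq1$ put $\alpha_b=b\omega-\lfloor b\omega'\rfloor$, so that $0<\alpha_b'<1$ and $\alpha_b=b\delta+\alpha_b'$. Choose $u_a,w_b\in L$ with
\[
Q(u_a)=ma,\qquad Q(w_b)=m\alpha_b .
\]
Then $\beta(w_b)=mb$. The Cauchy--Schwarz inequality in both embeddings gives
\begin{equation}\label{CS}
|\beta(u_a,u_{\tilde a})|\leq2m\sqrt{a\tilde a}/\delta,\qquad|\beta(u_a,w_b)|\leq3m\sqrt{ab/\delta}.
\end{equation}

Let $W(B)$ be the $\Z$-span of $w_1,\dots,w_B$ modulo the radical of $\beta$ on this span, and let $(p(B),\nu(B))$ be its signature. It represents $m,\dots,Bm$, so
\begin{equation}\label{definite}
\nu(T_j)=0\quad\text{implies}\quad p(T_j)>j\qquad(j=2,3).
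\end{equation}

\begin{lem}\label{rank}
If $j\in\{2,3\}$ and $9m^2T_jB<\delta$, then $r\geq j+1+p(B)$.
\end{lem}
\begin{proof}
By \eqref{CS}, the span $U$ of the $u_a$ with $a\leq T_j$ is totally isotropic for $\beta$ and orthogonal to $w_1,\dots,w_B$. In particular $\B$ is $\Z$-valued on $U$, so $U$ has rank at least $j+1$. Adding a positive definite space of dimension $p(B)$ from the span of the $w_b$, we get a positive semidefinite subspace for $\beta$ of dimension at least $j+1+p(B)$. Such a subspace has dimension at most $r$.
\end{proof}

\begin{lem}\label{det}
Let $b_1,\dots,b_n\leq B$, and suppose that the $\beta$-Gram matrix $G$ of the $w_{b_i}$ is nonsingular with $\nu$ negative eigenvalues. Then
\[
1\leq|\det G|\ll\min\Bigl\{(mB)^{n-\nu}(m/\delta)^\nu,\ \delta^{-\nu}\prod_imb_i\Bigr\}.
\]
\end{lem}
\begin{proof}
We have $n\leq14$. The two embeddings give $G=G^+-G^-$ with $G^\pm$ positive semidefinite, $G^+_{ii}\leq2mb_i$ and $G^-_{ii}\leq m/\delta$. So the eigenvalues of $G$ lie in $[-nm/\delta,2nmB]$. After dividing the $i$th row and column by $\sqrt{mb_i}$, they lie in $[-n/\delta,2n]$.
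\end{proof}

Choosing a basis of $W(B)\otimes\Q$ among the $w_b$, we get
\begin{equation}\label{sig}
1\ll(mB)^{p(B)}(m/\delta)^{\nu(B)}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{precise}, parts (2)--(5)]
We may assume that $\delta/m^2$ exceeds a large constant. The Gram determinant $2m^2-\beta(w_1,w_2)^2$ is nonzero, so \eqref{sig} gives $p(2)=2$.

\smallskip(2) If $\delta>18m^2T_2$, then Lemma \ref{rank} gives $r\geq5$.

\smallskip(4) Suppose that $\delta>9m^2T_2T_3$. Lemma \ref{rank} with $j=3$ gives $p(T_2)=2$. Then $\nu(T_2)\geq1$ by \eqref{definite}, and $\delta\ll m^3T_2^2$ by \eqref{sig}.

\smallskip(5) Suppose that $\delta>9m^2T_3^2$, so that $p(T_3)\leq3$. If $\nu(T_2)\geq1$, then \eqref{sig} gives $\delta\ll m^4T_2^3$. Otherwise, by \eqref{definite}, three of the $w_b$ with $b\leq T_2$ span a positive definite space $W_0$ of dimension $3$. Then $p(T_3)=3$, and $\nu(T_3)\geq1$ by \eqref{definite}. So the orthogonal complement of $W_0$ in $W(T_3)\otimes\Q$ is nonzero and negative definite. Some $w_b$ with $b\leq T_3$ has a nonzero projection to it, and together with $W_0$ it spans a space of signature $(3,1)$. The second bound of Lemma \ref{det} yields $\delta\ll m^4T_2^3T_3$.

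\smallskip(3) By (4) we may assume that $m$ is large. Suppose that $\delta\geq m^{7/3+\eta}$ for a fixed $\eta>0$, and take $B=\lfloor m^{1/3}\rfloor\geq T_2$. Lemma \ref{rank} with $j=2$ gives $p(B)=2$. The case $\nu(B)=0$ is excluded by Proposition \ref{T2}. The case $\nu(B)\geq2$ is excluded by \eqref{sig}, as it would give $\delta\ll m^2B$. So $W(B)$ has signature $(2,1)$. Let $d=|\det W(B)|$.

Among the independent triples of the $w_b$, choose one whose span has the largest index $I$ in $W(B)$. Lemma \ref{det} gives $I^2d\ll m^3B^2/\delta$. By Cramer's rule, each $w_b$ has coordinates $x_i\in[-1,1]$ with respect to this triple. Apply Corollary \ref{count} with $h=(x_1^2+x_2^2+x_3^2)/3$, so that $V\asymp I$, and with $n=m$ and $c=d$ (Lemma \ref{content}). Counting the squarefree $b\leq B$, we get
\[
B\lesssim I^{1/2}+I\sqrt{d/m}\ll(m^3B^2/\delta)^{1/4}+Bm/\sqrt\delta\ll B\bigl(m^{-\eta/4}+m^{-1/6}\bigr),
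\]
a contradiction.
\end{proof}

\section{Rank 3}\label{sec:three}

Here we also use the mixed elements $m(a+\alpha_b)$. They force the rational part of $L$ to have large content, which conflicts with Theorem \ref{rational}.

\begin{proof}[Proof of Theorem \ref{precise}, part (1)]
Put $Y=m^2/\delta$. By part (2), $Y\gtrsim1$ and we may assume that $m$ is large. Suppose that $Y\leq m^{1/5-\eta}$ for a fixed $\eta>0$. Let $B$ be a large constant times $\max_{n\leq m^2}\tau(n)^2$, so that $B\lesssim1$.

\smallskip\emph{Step 1: the rational sublattice.}
By \eqref{CS}, $\beta$ vanishes on the $\Q$-span of the $u_a$ with $a\leq T_2$. So this span has dimension exactly $3$, and it equals its own $\beta$-orthogonal complement. Let $U$ be its intersection with $L$. Then $(U,\B)$ is a positive definite ternary $\Z$-lattice with minima $\mu_1\leq\mu_2\leq\mu_3\lesssim m$. Put $k=\gcd(m,\cont U)$.

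By \eqref{CS}, $u_a\in U$ whenever $4m^2T_2a<\delta^2$. Applying Theorem \ref{rational} to $(U,\B/k)$ and the integer $m/k$, we get $\delta^2/m^2\lesssim(m/k)^2$, that is,
\begin{equation}\label{k}
k\lesssim Y .
\end{equation}

Each $v\in L$ is uniquely $x+\frac\delta2y$ with $x,y\in\Q U$. Since $\B(y,u)=\beta(v,u)\in\Z$ for $u\in U$, the vector $y=y(v)$ lies in the dual lattice $U^\#\subset\Q U$. Put $\phi=(\delta/m)Q$ on $U^\#$; its minimum is $\gtrsim1/Y$. For $0\leq a\leq m$ and $b\leq B$, choose $v_{a,b}$ with $Q(v_{a,b})=m(a+\alpha_b)$. View $v=v_{a,b}$ and $v'=x-\frac\delta2y$ as vectors in $\R U$. Their norms are $m(a+\alpha_b)$ and $m(a+\alpha_b')$, and $\delta y=v-v'$. Hence
\begin{equation}\label{approx}
|\phi(y(v_{a,b}))-b|\ll\sqrt{(a+1)b/\delta}.
\end{equation}
Suppose that two of these vectors $y$, with squarefree indices $b$ and $\tilde b$, are multiples $jy_0$ and $\tilde\jmath y_0$ of one primitive $y_0$. Then $|j|,|\tilde\jmath|\lesssim\sqrt Y$, so $|\tilde\jmath^2b-j^2\tilde b|\lesssim Y\sqrt{m/\delta}\leq m^{-1/5}$. This integer must vanish, and therefore
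\begin{equation}\label{line}
b=\tilde b\quad\text{and}\quad j=\pm\tilde\jmath .
\end{equation}

\emph{Step 2: $\mu_1\gtrsim m/Y$.}
It suffices to show that the vectors $y_b=y(v_{0,b})$, $b\leq B$, have rank $3$. Suppose that they lie in a plane of $U^\#$, and let $[\cdot,\cdot]$ be the determinant in a basis of this plane. Then $[y,z]^2\lesssim Y^2\phi(y)\phi(z)$. By \eqref{line}, the integer $n=|[y_1,y_2][y_1,y_3][y_2,y_3]|\lesssim Y^3$ is nonzero. Every binary quadratic form $g$ satisfies
\[
g(y)=\sum_{i=1}^3g(y_i)\prod_{\substack{1\leq l\leq3\\l\neq i}}\frac{[y,y_l]}{[y_i,y_l]} .
\]
Let $\psi$ be the form with $\psi(y_i)=i$ for $i=1,2,3$; then $n\psi$ has integer coefficients. Taking $g=\psi-\phi$ and using \eqref{approx}, we get
\[
n|\psi(y)-\phi(y)|\lesssim Y^3\delta^{-1/2}\phi(y)\leq m^{-3/10}\phi(y).
\]
So $\psi$ is positive definite, and the integer $n\psi(y_b)-nb$ vanishes for all $b\leq B$. Thus $2n\psi$ represents $2nb$ for all $b\leq B$, contrary to Proposition \ref{T2}.

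\smallskip\emph{Step 3: planes of large content.}
Fix a squarefree $b\leq B$. Attach to each $v_{a,b}$ the plane $P=U\cap y(v_{a,b})^\perp$, and put $c(P)=\gcd(m,\cont P)$. Its primitive normal $y_0\in U^\#$ has $Q(y_0)\lesssim Y/m$, and $\det P=Q(y_0)\det U$. By \eqref{lines} for $U^\#$, there are $\lesssim Y^{3/2}$ such planes. By dyadic summation and Step 2,
\begin{equation}\label{planesum}
\sum_P\frac m{\sqrt{\det P}}\lesssim\frac m{\sqrt{\mu_1\mu_2}}+\sqrt{\frac{mY}{\mu_1}}+Y\lesssim Y .
\end{equation}

Consider the $v_{a,b}$ attached to one plane $P$. By \eqref{line}, after changing signs they have the same $y$. They also have the same $\beta$-norm $mb$. So if $v$ is one of them, the others are $v+u$ with
\[
u\in P,\qquad Q(u)\leq8m^2,\qquad Q(u)+2\B(v,u)\equiv0\pmod m,
\]
where $\B(v,u)\in\Z$. Let $z_1,z_2$ be a reduced basis of $P$, of norms $\lambda_1\leq\lambda_2$. Note that $m/Y\lesssim\lambda_1\lesssim m\sqrt Y$. A primitive quadratic polynomial has at most two roots modulo each prime, and its values are not all divisible by $4$. Hence the sieve of Eratosthenes gives $1\leq j\lesssim1$ such that $z=z_1+jz_2$ has $\gcd(m,Q(z))\leq4c(P)$.

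The vectors $u$ lie on $\lesssim m/\sqrt{\lambda_1}$ affine lines $u_0+tz$, and on each of them $t$ is confined to an interval of length $O(m/\sqrt{\lambda_2})$. Apply Lemma \ref{binary} to the homogenized congruence in $t$. It puts $t$ into $\lesssim1$ progressions whose differences $s$ satisfy $m\mid s^2Q(z)$, so that $s\gg\sqrt{m/c(P)}$. Therefore the number of $a$ attached to $P$ is
\[
\lesssim\sqrt{mY}+\frac{m^2}{\sqrt{\det P}}\sqrt{\frac{c(P)}m}.
\]
Summing over $P$ by \eqref{planesum}, we get $m\lesssim Y^2\sqrt m+mY\max_P\sqrt{c(P)/m}$. As $Y^2\leq m^{2/5}$, some plane $P_b$ has $c(P_b)\gtrsim m/Y^2$.

\smallskip\emph{Step 4: conclusion.}
The planes $P_b$ are distinct by \eqref{line}. By the choice of $B$, more than $\tau(m)$ of them have the same value $c=c(P_b)$, which is a multiple of $k$. Relabel these planes $P_1,P_2,\dots$, with primitive normals $\ell_i$ viewed as linear forms on $U$. For $i\neq l$ let $g_{il}$ be the gcd of the $2\times2$ minors of $(\ell_i,\ell_l)$. It is both the gcd of the coefficients of $\ell_i|_{P_l}$ and the index of $P_i+P_l$ in $U$. Since $\phi(\ell_i)\lesssim1$ and $\phi$ has minimum $\gtrsim1/Y$, we have $g_{il}\lesssim Y$.

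Let $p^j\,\|\,c/k$ with $j\geq1$. Take any three of the planes, say $P_1,P_2,P_3$, and let $p^\nu$ be the largest power of $p$ dividing one of $g_{12},g_{13},g_{23}$. As polynomials, $Q\equiv\ell_1\ell\pmod c$ for some integral linear form $\ell$. Restricting to $P_2$ and $P_3$ and using Gauss's lemma, we see that $p^\nu\ell\equiv0$ on $P_2+P_3$ modulo the $p$-part of $c$. Hence $p^{2\nu}Q\equiv0$ to this modulus. The $p$-parts of $k$ and $\cont U$ agree because $j\geq1$, and so $p^j\mid2p^{2\nu}$.

Thus the relation $p^j\mid2g_{il}^2$ has at most two classes. It is an equivalence relation, since it says that $\ell_i$ and $\ell_l$ are proportional modulo a fixed power of $p$. We have more than $\tau(m)$ planes, so two of them are equivalent for all $p\mid c/k$ at once. For this pair, $c/k\leq2g_{il}^2\lesssim Y^2$. With \eqref{k} we obtain $m/Y^2\lesssim c\lesssim Y^3$, contradicting $Y\leq m^{1/5-\eta}$.
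\end{proof}

\section{Lower bounds}\label{sec:lower}

Let $t\geq3$ be odd with $\Delta=t^2-4$ squarefree, and let $\xi=(t+\sqrt\Delta)/2$. Then $\xi$ is a totally positive unit, and $\xi^j,\xi^{j+1}$ is a $\Z$-basis of $\co_F$ for every $j$. The cones on these bases cover the positive quadrant. So, as in \cite{Ki}, every element of $\co_F^+$ is an even power of $\xi$ times $a+b\xi$ or $a+b\xi'$, with integers $a,b\geq0$.

\subsection{Ranks 5 and 6}

\begin{proof}[Proof of Theorem \ref{lower}, parts (1) and (2)]
(1) Take $t=m-2$, so that $(1+\xi)^2=m\xi$. Every positive binary $\Z$-lattice embeds in the sum of five squares \cite{Mo}, so there are orthogonal $x,y\in\Z^5$ of norms $ma$ and $b$. Then $x+(1+\xi)y\in\co_F^5$ has norm $m(a+b\xi)$. Conjugation gives $m(a+b\xi')$.

(2) Take $t=m^2$ and $\rho=(1+i\xi)/m\in F(i)$. Then $\rho\bar\rho=\xi$. Let $L=(\co_F[i]+\co_F[i]\rho)^3$ with $Q(z)=m\sum z_j\bar z_j$. This lattice has rank $6$, and it is classical because $m\rho\in\co_F[i]$. The Hermitian lattice $\Z[i]^3$ represents every positive binary Hermitian lattice \cite[Theorem 2]{KiP}. So there are Hermitian-orthogonal $x,y\in\Z[i]^3$ of norms $a$ and $b$. Now $Q(x+\rho y)=m(a+b\xi)$ and $Q(x+\xi'\rho y)=m(a+b\xi')$.
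\end{proof}

\subsection{Exceptions of a ternary form}

Let $q\equiv3\pmod4$ be prime and $\Lambda_q=\langle1,1,q\rangle$. This lattice locally represents all squarefree integers prime to $q$. Let $\E_0$ be the set of those that it does not represent globally, and let $\E=\{N\ell^2:N\in\E_0,\ \ell\geq1\}$. Every positive integer prime to $q$ and outside $\E$ is represented by $\Lambda_q$.

By Duke \cite{Du}, a positive ternary form represents every locally represented squarefree integer exceeding an absolute constant times a fixed power of its determinant. Thus $\E_0\subset[1,q^C]$ for an absolute constant $C$. The norm estimate in the next proof follows the method of Blomer \cite{Bl} and Waibel \cite{Wa}.

\begin{lem}\label{exc}
For all $X\geq1$, we have $E(X):=\#(\E\cap[1,X])\ll_\eps q^{1/2+\eps}X^{1/2}$.
\end{lem}
\begin{proof}
Write $r(\Lambda,n)$ for representation numbers and $r(\gen\Lambda,n)$ for their weighted averages over the genus. Siegel's formula and his lower bound for $L(1,\chi)$ give
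\begin{equation}\label{siegel}
r(\gen\Lambda_q,N)\gg(N/q)^{1/2}(Nq)^{-\eps},\qquad r(\gen\Lambda_q^*,n)\ll n^{1/2}q^{-1}(nq)^\eps ,
\end{equation}
for squarefree $N$ prime to $q$ and for all $n\geq1$, respectively. Here $\Lambda_q^*=\langle q,q,1\rangle$. The difference $g(z)=\sum a(N)e^{2\pi iNz}$ of the theta series of $\Lambda_q$ and of its genus is a cusp form of weight $3/2$ on $\Gamma_0(4q)$.

Let $\gamma\in\mathrm{SL}_2(\Z)$ have lower left entry $c$, and let $\Lambda$ be in the genus of $\Lambda_q$. By Poisson summation and the usual bound for Gauss sums, the transform of the theta series of $\Lambda$ by $\gamma$ is
\[
\sum_{v\in\Lambda^*}\rho_\gamma(v)e^{2\pi if^*(v)z/4q},\qquad|\rho_\gamma(v)|^2\ll\gcd(c,q)/q .
\]
The sum of $\gcd(c,q)/q$ over $\Gamma_0(4q)\backslash\mathrm{SL}_2(\Z)$ is $12$. These cosets are permuted by the integer translations, so we may apply Parseval's identity on $0\leq\operatorname{Re}z\leq4q$, $\operatorname{Im}z\geq\sqrt3/2$. For the Petersson norm, not normalized by the volume, this gives
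\[
\|g\|^2\ll\sum_{n\geq1}\bigl(r(\Lambda_q^*,n)^2+r(\gen\Lambda_q^*,n)^2\bigr)(q/n)^{1/2}e^{-n/q}\ll q^{1/2}\log q .
\]
In the last step we used \eqref{siegel}, the bound $r(\Lambda_q^*,n)\ll1+n/q$, and the estimate $\sum_nr(\Lambda_q^*,n)n^{-1/2}e^{-n/2q}\ll\log q$, which follows by summing over the vectors of $\langle q,q,1\rangle$.

A $\Gamma_0(4q)$-orbit has $O(1+X/q)$ points with $0\leq\operatorname{Re}z<1$ and $\operatorname{Im}z\geq1/X$ \cite[Lemma 2.10]{Iw}. Integrating over $1/X\leq\operatorname{Im}z\leq2/X$, we get for $X\geq q$
\[
\sum_{N\leq X}|a(N)|^2\ll X^{1/2}(X/q)\|g\|^2\ll X^{3/2}q^{-1/2}\log q .
\]
For $N\in\E_0$ we have $|a(N)|=r(\gen\Lambda_q,N)$. So $\E_0$ has $\ll q^{1/2+\eps}X^{1/2}$ elements in $(X/2,X]$ when $q\leq X\leq2q^C$. This is trivial for $X<q$. Finally, $E(X)\leq\sum_{N\in\E_0}\sqrt{X/N}$, and dyadic summation finishes the proof.
\end{proof}

\subsection{Rank 7}

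\begin{proof}[Proof of Theorem \ref{lower}, part (3)]
Fix a small $\eta>0$ and let $M$ be large; now $\lesssim$ allows factors $M^\eps$. Choose a prime $q\equiv3\pmod4$ with $q\asymp M^{1/2-\eta}$, and put $S=10^{-4}qM$. We will find one lattice that works for all but $o(M)$ integers $m\in[M,2M]$.

\smallskip\emph{The lattice.}
Let $s_1,s_2\in[S,2S]$ be prime to $2q$, with $\Delta=s_1s_2(s_1s_2-4)$ squarefree. A positive proportion of pairs qualify, by the usual sieve: the primes $p>\sqrt S$ with $p^2\mid s_1s_2-4$ affect only $O(S^{3/2+\eps})$ pairs. Take $t=s_1s_2-2$, so that $(1+\xi)^2=s_1s_2\xi$. Equip the ideal $\mathfrak a=(s_1,1+\xi)$ with $Q(z)=z^2/s_1$. It is a classical unary lattice, and
\[
Q\bigl(s_1x-(1+\xi)y\bigr)=(s_1x^2-2xy)+\xi(s_2y^2-2xy).
\]
The lattice $L=\langle1,1,q\rangle\perp\langle\xi,\xi,q\xi\rangle\perp\mathfrak a$ is classical of rank $7$ and isometric to its conjugate, and $\Delta\asymp M^{6-4\eta}$. So it suffices to find, for all $a,b\geq0$, integers $x,y$ such that $\Lambda_q$ represents both
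\begin{equation}\label{pair}
ma-s_1x^2+2xy\qquad\text{and}\qquad mb-s_2y^2+2xy .
\end{equation}

\emph{Bad integers.}
For $0\leq A<qM$ put $I(A)=\{0\}$. For $A\geq qM$ put $I(A)=\{1,\dots,X\}$, where $X$ is the largest power of $2$ with $4SX^2\leq A$; then $X>25$ and $A<16SX^2$. Let $J$ run through the sets $\{0\}$ and $\{1,\dots,Y\}$ with $Y$ a power of $2$. Call $A\geq qM$ \emph{bad} for $s\in[S,2S]$ if, for some $J$, at least a third of the pairs $(x,y)\in I(A)\times J$ satisfy
\[
N:=A-sx^2+2xy\in\E .
\]
Note that $N>0$.

A set $J$ with $Y>SX$ never makes $A$ bad. Indeed, for fixed $x$ the values $N\leq18XY$ are distinct, and $E(18XY)\lesssim Y\sqrt{q/S}=o(Y)$. So we may assume that $y\leq SX$, and then $N\leq18SX^2$.

Next, no $A>q^{4C+20}$ is bad. If $N=N_0\ell^2$ with $N_0\in\E_0$, then $(sx-y)^2+sN_0\ell^2=sA+y^2$. For fixed $y$ this leaves $O(q^CA^\eps)=o(X)$ values of $x$, by the divisor bound.

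There remain $O(\log^2M)$ pairs $(X,J)$. Fix one of them and $y\in J$, and put $E=E(18SX^2)\lesssim X\sqrt{qS}$. Let $\kappa(A,s)$ be the number of $x\in I(A)$ with $N\in\E$. We estimate its second moment in the manner of Wooley \cite{Wo}. Two such values $N_1,N_2$ satisfy
\[
N_1-N_2=(x_2-x_1)\bigl(s(x_1+x_2)-2y\bigr).
\]
If $N_1\neq N_2$, they determine $x_1,x_2,s,A$ up to $\lesssim1$ choices. If $N_1=N_2$, then $N_1,s,x_1$ determine $A$ and leave at most two values of $x_2$. Hence $\sum_{A,s}\kappa(A,s)^2\lesssim E^2+SEX$, where $A$ runs over the integers with the given $X$. If $J$ makes $A$ bad for $s$, the average of $\kappa(A,s)^2$ over $y\in J$ is at least $X^2/9$. So the total number of bad pairs $(A,s)$ is
\[
\lesssim qS+S\sqrt{qS}\ll SM^{1-\eta}.
\]
We can therefore choose $s_1,s_2$ as above so that each has $\lesssim M^{1-\eta}$ bad integers.

\smallskip\emph{The choice of $m$.}
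Discard those $m\in[M,2M]$ that are divisible by $q$, or divide an integer bad for $s_1$ or $s_2$, or divide an element of $\E$ below $qM$. As $E(qM)\lesssim M^{1-\eta}$, the divisor bound shows that only $o(M)$ values are discarded.

Take a remaining $m$, any $a,b\geq0$, and $(x,y)\in I(ma)\times I(mb)$. If $ma<qM$, then $x=0$ and $a<q$, so the first number in \eqref{pair} is zero or is prime to $q$ and outside $\E$. If $ma\geq qM$, this number lies in $\E$ for less than a third of the pairs. It is divisible by $q$ for a proportion at most $2/q+2/X<1/10$ of them. In both cases $\Lambda_q$ represents it for more than half of the pairs. By symmetry the same holds for the second number, so some pair works for both.
\end{proof}

We end with the problem that remains. The last proof also gives $T_3(m)\geq m^{1/2-\eps}$ for almost all $m$, since $\Lambda_q$ represents $ma$ for all $a<q$. A ternary lattice of prime determinant $q$ should represent $mb$ about $\sqrt{mb/q}$ times. This suggests that $q$ can be taken close to $m$, both here and in Proposition \ref{key}, but it is only a heuristic.

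\begin{quest}
Is $T_3(m)=m^{1+o(1)}$, and is $\Delta_7(m)=m^{8+o(1)}$?
\end{quest}

\end{document}
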